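# Coherent braided commutativity of the cohomology of braided bialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cóppola and Solotar proved that the cohomology $\mathrm H^\bullet(A,k)$ of a bialgebra $A$ in Yetter–Drinfeld modules over an abelian group is graded braided commutative, provided $A$ has an equivariant resolution of finite type. We replace the group by any Hopf algebra with bijective antipode and remove the hypothesis on $A$. We then show that the commutativity is the first term of a coherent system of homotopies. An explicit braided operad, whose $r$-th term is a finite free resolution of $\mathbb Z$ over the braid group $B_r$, coacts on the bar complex of every braided bialgebra. The resulting operations on degree one classes satisfy no further universal relations. Finally, for Hopf algebras we prove an identity that implies commutativity and gives a vanishing theorem in all cohomological degrees.

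## 1. Introduction

Let $k$ be a field and $H$ a Hopf algebra with bijective antipode $S_H$. Let $\mathcal Y={}^H_H\mathcal{YD}$, with braiding $c(x\otimes y)=x_{-1}y\otimes x_0$. For a bialgebra $A$ in $\mathcal Y$, write $\smile$ for the opposite of the cup product on the Hochschild cohomology $\mathrm H^\bullet(A,k)$.

### 1.1. Previous results

* Mastnak, Pevtsova, Schauenburg and Witherspoon [MPSW, Corollary 3.13] proved that $\smile$ is graded braided commutative if $A$ or $H$ is finite dimensional. Their Theorem 3.12 holds in general braided categories, but for a cohomology defined by internal Homs, which can differ from $\mathrm H^\bullet(A,k)$.
* Cóppola and Solotar [CS, Theorem 4.27, Corollary 4.28] treat $H=kG$ with $G$ abelian. They assume that $A$ has a bimodule resolution $P$ in $\mathcal Y$ with $P_n\cong A\otimes V_n\otimes A$ and $\dim V_n<\infty$. They prove that $\operatorname{Hom}_{AA}(P,k)$ is graded braided commutative up to a $k$-linear homotopy. They also show that deconcatenation on the bar complex is braided cocommutative up to one homotopy [CS, §3].
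* Negron [N] proved braided commutativity for a related theory, the braided Hochschild cohomology of an algebra with coefficients in itself.

Higher homotopies ($E_2$-structures) were constructed for ordinary bialgebras by Kadeishvili [Kad], and for finite tensor categories by Schweigert and Woike [SW]. These structures live in complexes of vector spaces, where the braiding is symmetric. General machinery, namely the duoidal Deligne conjecture [BM] and $\infty$-categorical Koszul duality [L, §5.2], gives abstract structures of this kind. I know of no earlier finite explicit model for braided bialgebras.

### 1.2. Notation

Let $\mathcal C$ be a strict braided monoidal category which is additive and idempotent complete, with $\otimes$ additive in each variable.

A bialgebra $(A,\mu,\eta,\Delta,\varepsilon)$ in $\mathcal C$ gives a simplicial object $X_n=A^{\otimes n}$. The faces $d_0$ and $d_n$ apply $\varepsilon$ to the first and last factor, the other faces multiply adjacent factors, and the degeneracies insert $\eta$. Let $N$ be the normalized complex, with projections
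$$\pi:X_n\to N_n=(\operatorname{coker}\eta)^{\otimes n}.$$
Let $\delta:N\to N\otimes N$ be deconcatenation. On complexes the braiding includes the Koszul sign.

The braid group $B_r$ has generators $\sigma_i$. The map $B_r\to\Sigma_r$, $\beta\mapsto\bar\beta$, sends $\sigma_i$ to the transposition $\tau_i$ and has kernel $PB_r$. For $w\in\Sigma_r$, let $\ell(w)$ be its length and $\hat w\in B_r$ the lift of any reduced expression.

For $\mathcal C=\mathcal Y$ put $T_n=\mathrm H_n(N)=\operatorname{Tor}^A_n(k,k)$. This is an object of $\mathcal Y$, and $\mathrm H^n(A,k)=T_n^*$.

The dual of an infinite dimensional object of $\mathcal Y$ need not inherit a coaction. Nevertheless the duals, with transposed maps as morphisms, form a braided category: put $U^*\hat\otimes W^*=(W\otimes U)^*$ and take $(c_{U,W})^*$ as braiding. Braided commutativity of a dual refers to this category. On finite dimensional objects this is the usual duality in $\mathcal Y$.

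Concretely, fix a basis $(h_\lambda)$ of $H$. For $f\in U^*$ define $h\cdot f$ and $f_\lambda$ in $U^*$ by
$$(h\cdot f)(x)=f(S_H(h)x),\qquad \sum_\lambda h_\lambda f_\lambda(x)=S_H^{-1}(x_{-1})f(x_0).$$
If $U$ is finite dimensional, then $f_{-1}\otimes f_0=\sum_\lambda h_\lambda\otimes f_\lambda$ is the usual coaction on $U^*$.

### 1.3. Results

**Theorem A (no hypotheses on $A$).** *Let $H$ be any Hopf algebra with bijective antipode and $A$ any bialgebra in $\mathcal Y$.*

*(a) The algebra $\mathrm H^\bullet(A,k)$ is graded braided commutative. For $f\in\mathrm H^p(A,k)$ and $g\in\mathrm H^q(A,k)$,*
$$f\smile g=(-1)^{pq}\sum_\lambda (h_\lambda\cdot g)\smile f_\lambda, \tag{1}$$
*and the sum is finite on each element of $T_{p+q}$. If every $\mathrm H^n(A,k)$ is finite dimensional, for example if $A$ is noetherian, then $\mathrm H^\bullet(A,k)$ is a graded braided commutative algebra in $\mathcal Y$ itself.*

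*(b) Let $P\to A$ be any complex of $A$-bimodules in $\mathcal Y$ which is a projective resolution of ordinary bimodules. Then $\operatorname{Hom}_{AA}(P,k)$ is graded braided commutative up to $k$-linear homotopy.*

The main theorem of [CS] is the case of (b) where $H=kG$, $G$ is abelian and $P$ has finite type. On the bar complex much more is true.

**Theorem B (coherence).** *There is an explicit differential graded braided operad $\mathcal O$ over $\mathbb Z$ with the following properties.*

*(a) For $r\ge1$, the complex $\mathcal O(r)$ is a resolution of $\mathbb Z$ by finitely generated free $\mathbb ZB_r$-modules, concentrated in degrees $0,\dots,r-1$.*

*(b) For every $\mathcal C$ and every bialgebra $A$ in $\mathcal C$, there is a morphism of dg braided operads*
$$\Theta:\mathcal O(r)\to\operatorname{Hom}_{\mathcal C}(N,N^{\otimes r}),$$
*natural in $A$, which sends the generator of $\mathcal O(2)_0$ to $\delta$.*

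All these homotopies are morphisms in $\mathcal C$. For $\mathcal C=\mathcal Y$, their transposes act on the whole normalized Hochschild cochain complex $N^*$. The length in (a) is minimal, because $B_r$ contains $\mathbb Z^{r-1}$.

Theorem B gives operations indexed by the homology of braid groups. For $W\in\mathcal Y$, let $W^{\otimes r}_{\rm sgn}$ denote $W^{\otimes r}$ with $\sigma_i$ acting as minus the braiding. In §5 we construct natural maps
$$\kappa_{r,j}:T_{r-j}\to \mathrm H^j\big(B_r;(T_1)^{\otimes r}_{\rm sgn}\big).$$
Their transposes turn $r$ classes of degree one into a class in $\mathrm H^{r-j}(A,k)$. For $j=0$ this is the iterated product.

**Theorem C (optimality).**

*(a) Let $V\in\mathcal Y$ and let $A$ be its quantum shuffle algebra, with $V$ in weight one. For all $r\ge 1$ and all $j$, the weight $r$ part of $\kappa_{r,j}$ is an isomorphism onto $\mathrm H^j(B_r;V^{\otimes r}_{\rm sgn})$.*

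*(b) There is a finite dimensional Nichols algebra over $\mathbb C$ for which no zigzag of quasi-isomorphisms of dg algebras in $\mathcal Y$ connects $N^*$ to a strictly graded braided commutative dg algebra.*

Let $\Omega_n\in B_n$ be the half twist, that is, the lift of the longest permutation.

**Theorem D (the antipode).** *Let $A$ be a Hopf algebra in $\mathcal C$ with antipode $S$. The maps*
$$\rho_n=(-1)^{n(n+1)/2}\,S^{\otimes n}\,\Omega_n:X_n\to X_n$$
*form a chain map which is homotopic to the identity in $\mathcal C$.*

**Corollary E.** *Let $V\in\mathcal Y$ be finite dimensional. Let $A$ be a graded Hopf algebra quotient of the tensor algebra on $V$, with $V$ primitive. Then the weight $m$ part of $\mathrm H^\bullet(A,k)$ is zero unless $1$ is an eigenvalue of $\Omega_m^2$ on $V^{\otimes m}$.*

*If $V$ has diagonal braiding $(q_{ij})_{1\le i,j\le\theta}$ and $A$ is $\mathbb N^\theta$-graded, then the part of multiweight $(n_1,\dots,n_\theta)$ is zero unless*
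$$\prod_i q_{ii}^{\,n_i(n_i-1)}\prod_{i<j}(q_{ij}q_{ji})^{n_in_j}=1. \tag{2}$$

### 1.4. Sources of the ideas

Theorem A needs only the first homotopy of Theorem B, which is already in [MPSW, CS]. The additional step is to take homology before dualizing.

Braided operads, and the use of universal covers to describe $E_2$-structures, are due to Fiedorowicz [Fi]. Lemma 3.1 is a braided form of the 1-commutativity condition of Batanin and Davydov [BD].

The existence of an isomorphism as in Theorem C(a) is due to Ellenberg, Tran and Westerland [ETW]; see also [KS]. What we add is that it is realized by operations defined for every bialgebra.

The proof of Theorem D adapts the classical prism argument for cup products [Ha, §3.2]. For defining relations of Nichols algebras, that is, in cohomological degree two, the full twist condition is known; see [Fa, X].

## 2. The operad $\mathcal O$

### 2.1. Braided operads

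All arities are at least one. For $\beta\in B_r$ and $\gamma\in B_s$, define $\beta\circ_l\gamma\in B_{r+s-1}$ as follows: replace the strand of $\beta$ ending at position $l$ by $s$ parallel strands, and then apply $\gamma$ to these strands.

A *dg braided operad* is a nonsymmetric dg operad, with a left action of $B_r$ by chain maps in each arity $r$, such that
$$(\beta u)\circ_l(\gamma v)=(\beta\circ_l\gamma)\,(u\circ_{\bar\beta^{-1}(l)}v). \tag{3}$$
We use three standard examples.

1. A symmetric operad is a braided operad through $B_r\to\Sigma_r$.
2. The complexes $\operatorname{Hom}_{\mathcal C}(N,N^{\otimes r})$ form a braided operad, with $f\circ_l g=(-1)^{|f||g|}(1^{\otimes l-1}\otimes g\otimes 1^{\otimes r-l})f$. Here (3) is naturality of the braiding.
3. For a nonsymmetric dg operad $\mathcal W$, formula (3) makes $\mathbb ZB_r\otimes\mathcal W(r)$ a braided operad. A nonsymmetric operad map from $\mathcal W$ to a braided operad extends uniquely to it.

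### 2.2. Two known results

A *word* of arity $r$ is a sequence $u=u_1\cdots u_m$ in $\{1,\dots,r\}$ which uses every letter and has $u_t\ne u_{t+1}$ for all $t$. Its degree is $m-r$. Subwords need not be consecutive.

**(F1) The surjection operad** [BF, §§1.2, 2.1, 2.2]; see also [MS2]. The words form a $\mathbb Z$-basis of a symmetric dg operad $\mathcal X$. Sequences that are not words are read as zero.

* The group $\Sigma_r$ acts by relabelling, without signs.
* The differential $\partial u$ is a signed sum of the deletions of one entry.
* If $l$ occurs $e$ times in $u$, then $u\circ_l v$ is a signed sum over the ways to cut $v$ into $e$ consecutive pieces, successive pieces overlapping in one entry. The pieces replace the occurrences of $l$, and labels are shifted as usual.

Let $C_*$ denote normalized integral chains of simplicial sets. There is a morphism $\mathrm{AW}$ of symmetric dg operads from $\mathcal X$ to the operad of natural maps $C_*\to C_*^{\otimes r}$. On the top simplex $\iota_n$ of $\Delta[n]$ it is given by
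$$\mathrm{AW}(u)(\iota_n)=\sum_{0=n_0\le n_1\le\dots\le n_m=n}\pm\,\alpha_1\otimes\dots\otimes\alpha_r. \tag{4}$$
Here the vertex list of $\alpha_i$ is the concatenation of the intervals $[n_{t-1},n_t]$ with $u_t=i$. The map $\mathrm{AW}(12)$ is the Alexander–Whitney diagonal. We will not need the values of the other signs.

**(F2) The cactus complex** [MS1, Kau, Sal]. A *cactus word* is a word with no subword $ijij$, $i\neq j$. The cactus words of arity $r$ index the cells of a regular CW complex $F_r$. If $i$ occurs $m_i$ times in $u$, the cell of $u$ is the product of simplices of dimensions $m_i-1$. Its faces are obtained by deleting occurrences of repeated letters.

With suitable orientations, the cellular chain complex of $F_r$ is the span of the cactus words in $\mathcal X(r)$. The space $F_r$ is homotopy equivalent to the space of ordered configurations of $r$ points in the plane. It is therefore a $K(PB_r,1)$.

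### 2.3. Construction

Call a word *admissible* if it has no subword $jij$ with $i<j$. Admissible words are cactus words, since $ijij$ contains both $iji$ and $jij$. Let $\mathcal W(r)\subset\mathcal X(r)$ be their span.

The subcomplexes $\mathcal W(r)$ form a nonsymmetric suboperad. Indeed, suppose that a word in $u\circ_l v$ contains $jij$ with $i<j$. If both letters come from $v$, then $v$ contains such a subword. Otherwise, collapsing the letters of $v$ to $l$ gives such a subword of $u$.

Write $i\prec j$ in $u$ if every occurrence of $i$ precedes every occurrence of $j$. If $u$ is admissible and $i\prec i+1$ or $i+1\prec i$, then $\tau_iu$ is admissible, because $\tau_i$ reverses the order of no other pair of labels.

**Definition.** Put $\mathcal O(r)=(\mathbb ZB_r\otimes\mathcal W(r))/\mathcal J(r)$, where $\mathcal J(r)$ is the $\mathbb ZB_r$-submodule generated by the elements
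$$\sigma_i\otimes u-1\otimes\tau_iu\qquad(u\text{ admissible},\ i\prec i+1\text{ in }u). \tag{5}$$

**Lemma 2.1.** *$\mathcal J$ is a differential ideal. Hence $\mathcal O$ is a dg braided operad.*

*Proof.* Let $z$ be the element (5). Every word in $\partial u$ has $i\prec i+1$, and $\partial$ commutes with $\tau_i$. So $\partial z\in\mathcal J$.

By (3), it remains to show that $v\circ_l z$ and $z\circ_l v$ lie in $\mathcal J$ for every admissible word $v$.

Put $i'=i+l-1$. Equivariance in $\mathcal X$ gives
$$v\circ_l z=\sigma_{i'}\otimes(v\circ_l u)-1\otimes\tau_{i'}(v\circ_l u).$$
Every word in $v\circ_lu$ has $i'\prec i'+1$, so this element lies in $\mathcal J$.

Next put $j=\tau_i(l)$ and $b=\sigma_i\circ_l1$, where $1$ is the trivial braid of the same arity as $v$. Then
$$z\circ_l v=b\otimes(u\circ_jv)-1\otimes\bar b\,(u\circ_jv).$$
Let $L$ and $R$ be the adjacent blocks of labels in $u\circ_jv$ that come from $i$ and $i+1$. In each word $y$ of $u\circ_jv$, all letters of $L$ precede all letters of $R$. The braid $b$ is the positive crossing of these two blocks. It is thus a product of generators, each of which crosses a strand from $L$, on the left, with a strand from $R$, on the right. Applying (5) once for each generator gives $b\otimes y\equiv1\otimes\bar by$ modulo $\mathcal J$. ∎

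The group $\mathcal O(r)$ is free abelian on the classes $[\beta,u]$ of pairs with $u$ admissible. The equivalence relation is generated by
$$(\beta\sigma_i,u)\sim(\beta,\tau_iu)\qquad\text{for }i\prec i+1\text{ in }u.$$

Call a cactus word *standard* if its letters first appear in the order $1,2,\dots,r$. A standard word is admissible: a subword $jij$ with $i<j$ would be preceded by an $i$, giving $ijij$. Every cactus word is uniquely of the form $u=w_uu^\circ$, with $w_u\in\Sigma_r$ and $u^\circ$ standard.

**Lemma 2.2.** *The standard words form a $\mathbb ZB_r$-basis of $\mathcal O(r)$. They have degree at most $r-1$.*

*Proof.* If $i\prec i+1$ in $u$, then $w_u^{-1}(i)<w_u^{-1}(i+1)$. Thus $\ell(\tau_iw_u)=\ell(w_u)+1$, and $\hat w_{\tau_iu}=\sigma_i\hat w_u$. Therefore
$$[\beta,u]\mapsto(\beta\hat w_u,u^\circ)$$
is well defined. So each class contains at most one pair with a standard word.

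Suppose $u$ is admissible and not standard. For some $i$, the first $i+1$ precedes the first $i$. Admissibility forces $i+1\prec i$. Hence $[\beta,u]=[\beta\sigma_i,\tau_iu]$, and $\ell(w_{\tau_iu})<\ell(w_u)$. By induction, each class contains a pair with a standard word.

Finally, the degree of a word is the number of its entries that are not the last occurrence of their letter. In a cactus word, each such entry is immediately followed by the first occurrence of some letter, since otherwise there is a subword $jiji$. Only $r-1$ first occurrences have a predecessor. ∎

### 2.4. Proof of Theorem B(a)

By Lemma 2.2, it remains to show that $\mathcal O(r)$ has the homology of a point.

Build a CW complex $\widetilde F_r$ with one cell for each class $[\beta,u]$. This cell is a copy of the cell $\bar\beta u$ of $F_r$. Its faces are the cells $[\beta,u']$, where $u'$ is obtained from $u$ by deleting occurrences of repeated letters. This is well defined, because deletion commutes with relabelling and preserves both admissibility and $\prec$. With orientations pulled back from $F_r$, the cellular chain complex of $\widetilde F_r$ is $\mathcal O(r)$.

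Let $\mathrm{St}$ be the set of standard words of arity $r$. By Lemma 2.2, the projection $\widetilde F_r\to F_r$ is given on cells by
$$B_r\times\mathrm{St}\to\Sigma_r\times\mathrm{St}.$$
So $PB_r$ permutes the cells of $\widetilde F_r$ freely, with quotient $F_r$. The projection is therefore a regular covering with group $PB_r$.

The vertices of $\widetilde F_r$ are the classes $[\beta,12\cdots r]$. The edge
$$[\beta,\ 1\cdots i\,(i+1)\,i\,(i+2)\cdots r]$$
joins $[\beta,12\cdots r]$ to $[\beta,\tau_i(12\cdots r)]=[\beta\sigma_i,12\cdots r]$. Hence $\widetilde F_r$ is connected.

Covering theory now gives a surjection $\pi_1F_r\to PB_r$ with kernel $\pi_1\widetilde F_r$. By (F2), $\pi_1F_r\cong PB_r$. The group $PB_r$ is finitely generated and residually finite, so by Malcev's theorem its surjective endomorphisms are injective. Thus $\widetilde F_r$ is the universal cover of the aspherical complex $F_r$, and it is contractible. ∎

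For example, $\mathcal O(2)$ has basis $12$ and $121$, with $\partial(121)=\pm(\sigma_1-1)(12)$. The quotients $\mathcal O(r)/PB_r$ form the $E_2$-operad of cactus words of McClure and Smith.

## 3. The coaction: proof of Theorem B(b)

Give $X_n=A^{\otimes n}$ the braided tensor product coalgebra structure $\Delta_n$. Write $\Delta_n^{(r)}:X_n\to X_n^{\otimes r}$ for its iterates. The maps $\mu$, $\eta$ and $\varepsilon$ are coalgebra maps. Hence so is the simplicial operator $\alpha^*:X_n\to X_p$ of every monotone map $\alpha:[p]\to[n]$.

**Lemma 3.1.** *If $\alpha:[p]\to[n]$ and $\alpha':[q]\to[n]$ satisfy $\alpha(p)\le\alpha'(0)$, then*
$$c_{X_p,X_q}(\alpha^*\otimes\alpha'^*)\Delta_n=(\alpha'^*\otimes\alpha^*)\Delta_n .$$

*Proof.* Put $m=\alpha(p)$, $U=X_m$ and $W=X_{n-m}$. Then $X_n=U\otimes W$ and
$$\Delta_n=(1\otimes c_{U,W}\otimes1)(\Delta_m\otimes\Delta_{n-m}).$$
The map $\alpha^*$ factors through the front face $F=1_U\otimes\varepsilon_W$. The map $\alpha'^*$ factors through the back face $G=\varepsilon_U\otimes1_W$. By counitality,
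$$(F\otimes G)\Delta_n=1,\qquad (G\otimes F)\Delta_n=c_{U,W}.$$
This is the assertion for $F$ and $G$. The general case follows by naturality of $c$. ∎

Define
$$e_n:C_*(\Delta[n])^{\otimes r}\to\operatorname{Hom}_{\mathcal C}(X_n,N^{\otimes r}),\qquad
\alpha_1\otimes\dots\otimes\alpha_r\mapsto(\pi\alpha_1^*\otimes\dots\otimes\pi\alpha_r^*)\Delta_n^{(r)}.$$
This is well defined, since $\pi\alpha^*=0$ when $\alpha$ is not injective. It satisfies $e_n(dz)=d\,e_n(z)$.

Simplicial operators are coalgebra maps, so $e_p(z)\alpha^*=e_n(\alpha_*z)$ for $\alpha:[p]\to[n]$. Naturality of $\mathrm{AW}$ then gives, for $u\in\mathcal W(r)$,
$$e_p\big(\mathrm{AW}(u)(\iota_p)\big)\,\alpha^*=e_n\big(\mathrm{AW}(u)(\alpha)\big).$$
The right side is zero if $\alpha$ is not injective. Thus $e_p(\mathrm{AW}(u)(\iota_p))$ kills the degeneracies and factors through $\pi$. We obtain a map $\Theta(u):N\to N^{\otimes r}$ of degree $|u|$ such that
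$$\Theta(u)\,\pi\alpha^*=e_n\big(\mathrm{AW}(u)(\alpha)\big)\qquad\text{for all }\alpha:[p]\to[n]. \tag{6}$$

*Differentials.* Apply (6) to $\iota_n$ and to its faces. Since $\mathrm{AW}$ is a chain map, we get
$$d\,\Theta(u)-(-1)^{|u|}\Theta(u)\,d=\Theta(\partial u).$$

*Compositions.* Apply (6) for $v$ in the $l$-th factor of $e_n(\alpha_1\otimes\dots\otimes\alpha_r)$. Coassociativity of $\Delta_n$ gives
$$(1^{\otimes l-1}\otimes\Theta(v)\otimes1^{\otimes r-l})\,e_n(z)=e_n\big((1^{\otimes l-1}\otimes\mathrm{AW}(v)\otimes1^{\otimes r-l})z\big),$$
with the same Koszul signs on both sides. Taking $z=\mathrm{AW}(u)(\iota_n)$ gives $\Theta(u)\circ_l\Theta(v)=\Theta(u\circ_lv)$. Also $\Theta(1)$ is the identity.

So $\Theta$ is a map of nonsymmetric dg operads on $\mathcal W$. It extends to a map of braided operads on $\mathbb ZB_r\otimes\mathcal W(r)$.

*Relations.* Suppose $i\prec i+1$ in $u$. Every term $z=\alpha_1\otimes\dots\otimes\alpha_r$ of (4) has $\max\alpha_i\le\min\alpha_{i+1}$. Write
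$$\Delta_n^{(r)}=(1^{\otimes i-1}\otimes\Delta_n\otimes1^{\otimes r-i-1})\Delta_n^{(r-1)}.$$
Lemma 3.1 gives $\sigma_ie_n(z)=e_n(\tau_iz)$, because $\sigma_i$ and $\tau_i$ carry the same Koszul sign. As $\mathrm{AW}$ is $\Sigma_r$-equivariant, $\sigma_i\Theta(u)=\Theta(\tau_iu)$. Thus $\Theta$ kills $\mathcal J$ and descends to $\mathcal O$.

The identity $(F\otimes G)\Delta_n=1$ from Lemma 3.1 shows that $\Theta(12)=\delta$. Naturality in $A$ is clear from (6). ∎

In $\mathcal Y$, the homotopy between $\delta$ and $\sigma_1\delta$ is
$$\Theta(121)[z]=\sum\pm\,\big[\,a\,\big|\,\mu(b^{(1)})\,\big|\,(b^{(2)})_{-1}\cdot a'\,\big]\otimes\big[(b^{(2)})_0\big].$$
The sum runs over the ways of cutting the tensor $z$ into consecutive blocks $a,b,a'$ with $b$ nonempty. Here $b^{(1)}\otimes b^{(2)}$ is the braided coproduct of $b$, and $\mu$ multiplies all the factors of $b^{(1)}$.

## 4. Proof of Theorem A

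**(a)** The Künneth isomorphism $T\otimes T\cong\mathrm H(N\otimes N)$ is a map in $\mathcal Y$ and commutes with the braiding. By Theorem B, $\delta$ and $\sigma_1\delta$ are homotopic. So the induced maps $\delta_{p,q}:T_{p+q}\to T_p\otimes T_q$ satisfy
$$\delta_{q,p}=(-1)^{pq}c_{T_p,T_q}\,\delta_{p,q}. \tag{7}$$
The product is $f\smile g=(g\otimes f)\delta_{q,p}$, where $(g\otimes f)(y\otimes x)=g(y)f(x)$. Thus graded braided commutativity is the transpose of (7).

Explicitly, write $\delta_{p,q}(t)$ as a finite sum $\sum x\otimes y$. Then
$$(f\smile g)(t)=(-1)^{pq}\sum g(x_{-1}y)f(x_0)=(-1)^{pq}\sum\sum_\lambda f_\lambda(x)\,(h_\lambda\cdot g)(y).$$
For each $x$, only finitely many $f_\lambda(x)$ are nonzero. This proves (1).

If all $T_n$ are finite dimensional, then the $T_n^*$ and the transposes of the $\delta_{p,q}$ lie in $\mathcal Y$. This happens when $A$ is left or right noetherian, since $k$ then has a resolution by finitely generated free modules.

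**(b)** For a complex $P$ of bimodules put $\bar P=k\otimes_AP\otimes_Ak$. For the given $P$, this is a complex in $\mathcal Y$, and $\operatorname{Hom}_{AA}(P,k)=\bar P^*$. The product is the transpose of the chain map $\omega:\bar P\to\bar P\otimes\bar P$ induced by a lift $P\to P\otimes_AP$ of the identity of $A$.

By the comparison theorem, there is a canonical linear isomorphism $\mathrm H(\bar P)\cong T$, and it identifies $\omega$ with $\delta$ on homology. We claim that this isomorphism is a map in $\mathcal Y$.

Let $Q$ be the bimodule bar resolution of $A$. The augmentations give maps of complexes of bimodules in $\mathcal Y$,
$$Q\longleftarrow Q\otimes_AP\longrightarrow P .$$
All three complexes are projective resolutions of the ordinary bimodule $A$, and both maps lift the identity. They are therefore homotopy equivalences of complexes of ordinary bimodules. Applying $k\otimes_A-\otimes_Ak$ gives quasi-isomorphisms in $\mathcal Y$. Together with $\pi:\bar Q\to N$, they induce the canonical isomorphism. This proves the claim.

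By the claim and (7), $\omega$ and $\sigma_1\omega$ induce the same map on homology. Chain maps of vector spaces with this property are homotopic. Transposing the homotopy proves (b). ∎

**Remark.** The infinitely many components $f_\lambda$ in (1) do occur. Let $H=k\mathbb Z$, and let $V$ have basis $v_1,v_2,\dots$, with $v_n$ of degree $n$ and trivial action. For the tensor algebra $A$ on $V$ we have $\mathrm H^1(A,k)=V^*$. The class with $f(v_n)=1$ for all $n$ is not a finite sum of homogeneous classes.

## 5. Higher operations and proof of Theorem C

For $W\in\mathcal Y$, let $W[1]$ be $W$ placed in homological degree one. Then $W[1]^{\otimes r}$ is the $B_r$-module $W^{\otimes r}_{\rm sgn}$ placed in degree $r$.

The differential $N_1\to N_0$ is zero, so there is a canonical chain map $\mathrm{pr}:N\to T_1[1]$ in $\mathcal Y$. By Theorem B(b), we get a chain map
$$\Phi:N\to\operatorname{Hom}_{\mathbb ZB_r}\big(\mathcal O(r),T_1[1]^{\otimes r}\big),\qquad
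\Phi(x)(o)=(-1)^{|x||o|}\,\mathrm{pr}^{\otimes r}\Theta(o)(x).$$
By Theorem B(a), the homology of the target in degree $r-j$ is $\mathrm H^j(B_r;(T_1)^{\otimes r}_{\rm sgn})$. Define $\kappa_{r,j}=\mathrm H_{r-j}(\Phi)$.

We need one more known result.

**(F3) The Salvetti–Squier resolution** [Sv, Sq, DS]. For $J\subset\{1,\dots,r-1\}$, let $\Sigma_J$ be the subgroup generated by the $\tau_i$ with $i\in J$. For $t\in J$, let $D(J,t)$ be the set of shortest representatives of the cosets $w\Sigma_{J\setminus t}$ in $\Sigma_J$. Let $\mathcal S(r)$ be the free left $\mathbb ZB_r$-module on generators $e_J$ of degree $|J|$, with
$$\partial e_J=\sum_{t\in J}(-1)^{|\{s\in J\,:\,s<t\}|}\sum_{w\in D(J,t)}(-1)^{\ell(w)}\,\hat w\,e_{J\setminus t}.$$
Then $\mathcal S(r)$ is a resolution of $\mathbb Z$, with augmentation $e_\emptyset\mapsto1$.

### Proof of Theorem C(a)

The quantum shuffle algebra [R] is $A=\bigoplus_{m\ge0}V^{\otimes m}$. Its coproduct is deconcatenation. Its product on $V^{\otimes p}\otimes V^{\otimes q}$ is $\sum_w\hat w$, where $w$ runs over the $(p,q)$-shuffles.

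Let $N^{(r)}$ be the weight $r$ part of $N$. In degree $r-j$ it is a sum of copies of $V^{\otimes r}$, indexed by the subsets $J\subset\{1,\dots,r-1\}$ of size $j$. The set $J$ records the gaps between tensor factors that carry no bar. The component of the differential from the summand $J\setminus t$ to the summand $J$ is
$$(-1)^{\,t-|\{s\in J\,:\,s<t\}|}\sum_{w\in D(J,t)}\hat w. \tag{8}$$
The weight $r$ part of $T_1^{\otimes r}$ is $V^{\otimes r}$. So on $N^{(r)}$ we may replace $\mathrm{pr}$ in the definition of $\Phi$ by the projection $N\to N^{(1)}=V[1]$.

First carry out these constructions in the universal case. Let $\mathcal U$ be the category of presheaves of abelian groups on the braid groupoid, with Day convolution, and let $V$ be the object represented by one strand. By Yoneda's lemma, $\operatorname{End}_{\mathcal U}(V^{\otimes r})=\mathbb ZB_r$. The complex
$$\operatorname{Hom}_{\mathcal U}\big(N^{(r)},V[1]^{\otimes r}\big)$$
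is therefore free over $\mathbb ZB_r$ on the projections $e_J$ to the summands of $N^{(r)}$.

The action of $\hat w$ on $V[1]^{\otimes r}$ is $(-1)^{\ell(w)}$ times its action on $V^{\otimes r}$. Comparing (8) with (F3), the two differentials differ only by the signs $(-1)^t$ and by a sign depending on $|J|$. Both are removed by changing the signs of suitable $e_J$ with $J\neq\emptyset$. So this complex is $\mathcal S(r)$.

Theorem B(b), applied in $\mathcal U$, gives a $B_r$-linear chain map
$$\phi:\mathcal O(r)\to\mathcal S(r),\qquad \phi(o)=\mathrm{pr}^{\otimes r}\,\Theta(o)|_{N^{(r)}}.$$
Since $\Theta(12\cdots r)$ is iterated deconcatenation, $\phi(12\cdots r)=e_\emptyset$. Thus $\phi$ is a map between free resolutions lifting the identity of $\mathbb Z$. It is therefore a homotopy equivalence.

Now let $V\in\mathcal Y$. In each weight, the structure maps of $A$ are given by the same integer combinations of braids as in $\mathcal U$. By (6), so are the maps $\Theta(o)$. Consequently, evaluation on the $e_J$ identifies $N^{(r)}$ with $\operatorname{Hom}_{\mathbb ZB_r}(\mathcal S(r),V[1]^{\otimes r})$, and it identifies $\Phi|_{N^{(r)}}$ with precomposition by $\phi$. Hence $\Phi$ is a homotopy equivalence in weight $r$. ∎

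For finite dimensional $V$, transposing shows that the operations
$$\mathrm H_j\big(B_r;(V^{\otimes r}_{\rm sgn})^*\big)\to\mathrm H^{r-j}(A,k)$$
are injective for the quantum shuffle algebra, with image the whole weight $r$ part. Thus every nonzero braid homology class gives a nonzero cohomology class for some bialgebra.

### Proof of Theorem C(b)

Let $\zeta\in\mathbb C$ be a primitive cube root of unity, $G=\langle g\rangle$ cyclic of order $3$, and $H=\mathbb CG$. Let $A=\mathbb C[x]/(x^3)$, with $x$ primitive of degree $g$ and $g\cdot x=\zeta x$. This is a Nichols algebra, and $\mathcal Y$ is semisimple.

Let $\xi_1,\xi_2\in N_1^*$ be dual to $x,x^2$. Then $\mathrm H^1(A,\mathbb C)$ is spanned by $\xi=[\xi_1]$, and $d\xi_2=\pm\,\xi_1\smile\xi_1$. So the Massey product $\langle\xi,\xi,\xi\rangle$ is defined and has no indeterminacy. It is represented by $\pm(\xi_1\smile\xi_2+\xi_2\smile\xi_1)$. This cocycle takes the value $\pm1$ on the cycle $[x|x^2]$, so the Massey product is nonzero.

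Suppose that a zigzag connects $N^*$ to a strictly graded braided commutative dg algebra $E$ in $\mathcal Y$. By semisimplicity, the class corresponding to $\xi$ has a representative $z\in E^1$ spanning a subobject isomorphic to $\mathbb C\xi$. Then $c(z\otimes z)=\zeta\,z\otimes z$. Commutativity gives $z^2=-\zeta z^2$, so $z^2=0$. The Massey product computed in $E$ therefore contains zero. This contradicts its invariance under quasi-isomorphisms. ∎

## 6. The antipode

### Proof of Theorem D

Put $R_n=S^{\otimes n}\Omega_n$ and $\epsilon_n=(-1)^{n(n+1)/2}$. Then $\rho_n=\epsilon_nR_n$ and $\epsilon_n=(-1)^n\epsilon_{n-1}$. The block decomposition of the half twist gives
$$R_{a+b}=(R_b\otimes R_a)\,c_{X_a,X_b}. \tag{9}$$
The standard identities $S\mu=\mu(S\otimes S)c$ and $\varepsilon S=\varepsilon$, together with (9), give
$$d_iR_n=R_{n-1}d_{n-i}\qquad(0\le i\le n). \tag{10}$$
Hence $\rho$ is a chain map for $d=\sum(-1)^id_i$.

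Let $\mu_m:X_m\to A$ be the iterated product, with $\mu_0=\eta$. Define
$$K_m=(\mu_m\otimes R_m)\Delta_m:X_m\to X_{m+1}.$$
Counitality gives $d_0K_m=R_m$. We claim that, for $m\ge1$,
$$d_{j+1}K_m=K_{m-1}d_{m-j}\quad(0\le j<m),\qquad d_{m+1}K_m=d_1(1_A\otimes K_{m-1}). \tag{11}$$

For $1\le j\le m$, equation (10) gives
$$d_{j+1}K_m=(\mu_m\otimes R_{m-1}d_{m-j})\Delta_m.$$
If $j<m$, then $\mu_m=\mu_{m-1}d_{m-j}$ and $d_{m-j}$ is a coalgebra map, so this equals $K_{m-1}d_{m-j}$. If $j=m$, the identity $(1\otimes d_0)\Delta_m=1_A\otimes\Delta_{m-1}$ gives the second formula in (11).

It remains to treat $j=0$. Write $X_m=U\otimes A$ with $U=X_{m-1}$. In $K_m$, the second copy of $U$ crosses the first copy of $A$ inside $\Delta_m$. By (9), it then crosses the second copy of $A$ inside $R_m$. These two crossings compose to $c_{U,A\otimes A}$. Naturality therefore gives
$$K_m=(\mu\otimes1_A\otimes1_U)\,\big(\mu_{m-1}\otimes(1\otimes S)\Delta\otimes R_{m-1}\big)\,(1_U\otimes c_{U,A})\,(\Delta_{m-1}\otimes1_A).$$
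Apply $d_1$ and use $\mu(1\otimes S)\Delta=\eta\varepsilon$. The result is $K_{m-1}(1_U\otimes\varepsilon)=K_{m-1}d_m$. This proves (11).

Put $h_n^i=1_{X_i}\otimes K_{n-i}$ for $0\le i\le n$. The definitions and (11) describe every face of $h_n^i$:
$$\begin{aligned}
d_jh_n^i&=h_{n-1}^{i-1}d_j&&(0\le j<i),\\
d_{i+1+j}h_n^i&=h_{n-1}^id_{n-j}&&(0\le j<n-i),\\
d_{n+1}h_n^i&=d_{i+1}h_n^{i+1}&&(0\le i<n),\\
d_0h_n^0&=R_n,\qquad d_{n+1}h_n^n=1.
\end{aligned}$$
Let $h_n=\sum_{i=0}^n(-1)^i\epsilon_{n-i}h_n^i$, and expand $dh_n$.

* The first two lines contribute each $h_{n-1}^id_l$ exactly once, with coefficient $-(-1)^{i+l}\epsilon_{n-1-i}$. Their sum is $-h_{n-1}d$.
* The two sides of the third line have coefficients $-\epsilon_{n-i-1}$ and $\epsilon_{n-i-1}$, so they cancel.
* The last line contributes $\epsilon_nR_n-1$.

Hence $dh+hd=\rho-1$. ∎

**Remark.** Equation (9) and $\epsilon_{a+b}=(-1)^{ab}\epsilon_a\epsilon_b$ give $\delta\rho=(\rho\otimes\rho)\sigma_1\delta$. So for Hopf algebras Theorem D implies (7), and hence Theorem A.

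### Proof of Corollary E

The weight $m$ part of $X_n$ is the finite direct sum of the spaces $A_{m_1}\otimes\dots\otimes A_{m_n}$ with $\sum m_i=m$. Each of these is a quotient of $V^{\otimes m}$.

We have $S=-1$ on $V$, and $S\mu_l=\mu_lR_l$ by (10). So the antipode on $A_l$ is induced by $(-1)^l\Omega_l$ acting on $V^{\otimes l}$. By the block decomposition of the half twist, the map
$$R_n:A_{m_1}\otimes\dots\otimes A_{m_n}\to A_{m_n}\otimes\dots\otimes A_{m_1}$$
is induced by $(-1)^m\Omega_m$. Thus $\rho^2$ preserves each summand and acts on it as the map induced by $\Omega_m^2$.

Suppose that $1$ is not an eigenvalue of $\Omega_m^2$ on $V^{\otimes m}$. Then $\rho^2-1$ is an automorphism of the weight $m$ subcomplex. By Theorem D it induces zero on homology. So this homology is zero, and so is its dual.

In the diagonal case, apply the same argument to each multiweight. The full twist crosses each pair of strands twice and returns every strand to its position. It therefore acts on multiweight $(n_1,\dots,n_\theta)$ by the scalar on the left of (2). ∎

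As an illustration, let $q_{ij}=q^{(\alpha_i,\alpha_j)}$ for simple roots $\alpha_i$, with $q$ not a root of unity. Put $\alpha=\sum n_i\alpha_i$ and let $\varrho$ be the Weyl vector. Then (2) becomes $(\alpha,\alpha)=2(\varrho,\alpha)$, the Casimir condition in Kostant's theorem on Lie algebra cohomology.
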